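\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\prec\!\prec}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The Grothendieck property on symmetric operator spaces]
{The Grothendieck property and property (V) on symmetric spaces of measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a symmetric Banach function or sequence space, and let $E(\M,\tau)$ be the associated space of operators over a semifinite von Neumann algebra. We prove that $E(\M,\tau)$ is a Grothendieck space whenever $E$ is, and that it has Pe{\l}czy\'nski's property (V) whenever $E$ has. We assume neither order continuity, nor the Fatou property, nor any condition on the Boyd indices.
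\end{abstract}

\section{Introduction}

A Banach space is a Grothendieck space if every weak*-null sequence in its dual is weakly null. It has property (V) if every operator defined on it either is weakly compact or fixes a copy of $c_0$. The space $L^\infty$ has both properties, by theorems of Grothendieck \cite{G} and Pe{\l}czy\'nski \cite{Pe}, and Pfitzner \cite{Pf} extended both theorems to von Neumann algebras. Other symmetric function spaces with the Grothendieck property include weak $L^p$ for $1<p<\infty$ (Lotz \cite{Lo}), the Orlicz spaces with weakly sequentially complete dual (Leung \cite{Le}), and many Marcinkiewicz spaces (de Pagter and Sukochev \cite{PS}). A survey of the subject is given in \cite{GK}.

Every symmetric space $E$ has an operator counterpart $E(\M,\tau)$. The question whether this space inherits the Grothendieck property goes back to de Pagter and Sukochev \cite{PS}; see the introduction of \cite{GHX}. The strongest result known to us is that of Gao, Huang and Xu \cite{GHX}. They treat noncommutative Marcinkiewicz spaces and show in particular that noncommutative weak $L^p$ is Grothendieck. General lifting theorems are known for reflexivity \cite{DDP2} and for properties (u) and (V*) \cite{DP,R2}. These concern order continuous norms, for which the dual is again a space of measurable operators. A nonreflexive Grothendieck space $E$ is never order continuous, so singular functionals cannot be avoided here.

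In this paper we answer the question affirmatively for every symmetric space $E$, and we prove the same for property (V). The converses hold when $\M$ is nonatomic and of the right size, or is the algebra of all operators on an infinite-dimensional Hilbert space.

The method comes from Randrianantoanina's theorem \cite{R1} that $C(\Omega,F)$ has property (V) when $F$ is separable and has (V), which builds on work of Talagrand \cite{T}. There, the variations of a set of functionals yield a control measure, convex combinations are used to stabilize the behaviour in the fibres, and objects chosen fibre by fibre are assembled into one operator on which the functionals are tested. The space $E(\M,\tau)$ has no base space, so we supply one: for operators dominated by a fixed $g\in E$, the dyadic levels of $g$ serve as points. The fibrewise choices then assemble into a von Neumann algebra, to which Pfitzner's theorem applies. Our stabilization takes place in a Hilbert space, so the transfinite induction of \cite{R1} is not needed. An integrated quadratic seminorm is used in a similar way by Li, Luo, Wu and Zhou \cite{LLWZ}, and an auxiliary Grothendieck space is used in \cite{GHX}. A noncommutative form of the usual disjointification argument for Banach lattices then removes the dependence on $g$.

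Scalars are complex, and $B_Y$ is the closed unit ball of $Y$. We refer to \cite{FK,KPS} for singular value functions and symmetric spaces, and to \cite{DU} for vector measures.

\section{Definitions and some preliminary results}

Let $I$ be an interval $(0,\alpha)$, $0<\alpha\le\infty$, with Lebesgue measure, or $\nat$ with counting measure. In the second case we put $\alpha=\infty$. Functions on $I$ are regarded as functions on $(0,\infty)$ which vanish beyond $\alpha$ or, if $I=\nat$, are constant on each $[n-1,n)$.

Throughout, $\M$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$ such that $\tau(1)\le\alpha$. If $I=\nat$, we assume that $\tau$ takes values in $\{0,1,\dots,\infty\}$ on projections, as does the usual trace of $B(H)$. The choice $\M=L^\infty(I)$ is always allowed. For a $\tau$-measurable operator $x$, put
$$d_x(s)=\tau\big(1_{(s,\infty)}(|x|)\big),\qquad \mu(x)(t)=\inf\{s\ge0: d_x(s)\le t\}.$$
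Then $\mu(x)$ is a function on $I$. We write $x\sm y$ if $\int_0^t\mu(x)\le\int_0^t\mu(y)$ for all $t>0$. Here $x$ and $y$ may belong to different algebras.

\begin{defn}
A nonzero Banach space $E$ of measurable functions on $I$ is \emph{symmetric} if $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$ and $\|f\|\le\|g\|$. The space $E(\M,\tau)$ consists of the $\tau$-measurable operators $x$ with $\mu(x)\in E$, with norm $\|x\|=\|\mu(x)\|$.
\end{defn}

The space $E$ embeds continuously in $L^1+L^\infty$ \cite{KPS}, and $E(\M,\tau)$ is a Banach space \cite{KS}. We write $X=E(\M,\tau)$, and $D$ for the cone of nonnegative, nonincreasing, right-continuous functions in $E$. For $g\in D$ and $K\in\nat$, let $\sigma_Kg(t)=g(t/K)$ for $t<\alpha$. This function is equimeasurable with a sum of $K$ disjoint copies of $g1_{(0,\alpha/K)}$, so $\|\sigma_Kg\|\le K\|g\|$.

We use the following standard facts.

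\begin{enumerate}
\item[(A)] For each $t>0$, $\int_0^t\mu(x)$ is an equivalent norm on $L^1(\tau)+\M$. Hence if $\sum x_j$ converges in that space and $x_j\sm g_j$ with $g_j\ge0$ nonincreasing, then $\sum x_j\sm\sum g_j$. A nonincreasing majorant may always be replaced by its restriction to $(0,\alpha)$. If $\|x\|_\infty\le c$ and $\|x\|_1\le c\theta$, where $\theta\le\infty$, then $x\sm c1_{(0,\theta)}$. Also $1_{(0,\sum\theta_m)}\sm\sum1_{(0,\theta_m)}$.
\item[(B)] We have $x\sm y$ if and only if the trace of $(|x|-s)^+$ is at most that of $(|y|-s)^+$ for every $s>0$.
\item[(C)] Call a linear map $T:(L^1+L^\infty)(I)\to L^1(\tau)+\M$ \emph{admissible} if it is a contraction from $L^1$ to $L^1(\tau)$ and from $L^\infty$ to $\M$. For $h\in L^1+L^\infty$, we have $x\sm h$ if and only if $x=Th$ for some admissible $T$. This is the noncommutative Calder\'on--Mityagin theorem \cite[Section 2]{DDP1}.
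\item[(D)] For $g\in D$, the series $\hat g=\sum_{j\in\Z}2^j1_{(0,d_g(2^j))}$ converges in $L^1+L^\infty$, and $g\le\hat g\le2g$.
\end{enumerate}

\begin{defn}
Let $Y$ be a Banach space and $C\subset Y^*$ a bounded set. It is a \emph{(V)-set} if $\sup_{\psi\in C}|\psi(y_n)|\to0$ for every weakly unconditionally Cauchy (WUC) series $\sum y_n$ in $Y$. We call it \emph{tame} if $U^*(C)$ is relatively weakly compact for every operator $U$ from a von Neumann algebra into $Y$.
\end{defn}

The next proposition collects results of Pe{\l}czy\'nski \cite{Pe} and Pfitzner \cite{Pf}.

\begin{prop}\label{known}
Relatively weakly compact subsets of $Y^*$ are (V)-sets, and the converse holds if and only if $Y$ has property (V). Every von Neumann algebra has property (V) and is a Grothendieck space.
\end{prop}

It follows that (V)-sets are tame. By Krein's theorem, so is the convex hull of a weak*-null sequence. Moreover, if $C$ is tame and $(e_n)$ denotes the unit vectors of $\ell^\infty$, then
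\begin{equation}\label{tame}
\sup_{\psi\in C}|\psi(Ue_n)|\to0\quad\text{for every operator }U:\ell^\infty\to Y.
\end{equation}

A Grothendieck space, or a space with property (V), contains no complemented copy of $\ell^1$. By \cite[Theorem 2.4.14]{MN}, if $E$ contains no such copy then
\begin{equation}\tag{$*$}
\text{every bounded disjoint sequence in $E$ is weakly null.}
\end{equation}
\emph{We assume $(*)$ for the rest of this section.} The quantity in (i) below is familiar from the study of orbits in symmetric spaces; see \cite{KSZ}.

\begin{prop}\label{full}
\begin{enumerate}
\item[(i)] For every $g\in D$, $\eta_K(g):=K^{-1}\|\sigma_Kg\|\to0$ as $K\to\infty$.
\item[(ii)] If $g\in E$ and $h$ is a function on $I$ with $h\sm g$, then $h\in E$ and $\|h\|\le17\|g\|$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose disjoint $g_k\in E$ with $\mu(g_k)=g1_{(0,2^{-k}\alpha)}$. Given $\eps>0$, $(*)$ and Mazur's theorem give a convex combination $\sum_{k\le m}c_kg_k$ of norm less than $\eps$. For $K\ge2^m$, let $h_1,\dots,h_K$ be disjoint copies of $g1_{(0,\alpha/K)}$. For each cyclic shift $\pi$ of $\{1,\dots,K\}$, the function $\sum_{k\le m}c_kh_{\pi(k)}$ has norm less than $\eps$. The average of these functions is $K^{-1}\sum h_i$, so $\eta_K(g)<\eps$.

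(ii) We may assume $g\in D$. Put $b_k=g(2^{k-1})-g(2^k)$ for $k\in\Z$, and $b_\infty=\lim_{t\to\infty}g(t)$. If $I=\nat$, then $b_k=0$ for $k<0$ and we omit these indices. On $I$ we have
$$g\le b_\infty+\sum_kb_k1_{(0,2^k)}\le\sigma_2g,$$
and the series converges in $L^1+L^\infty$. By (C),
$$|h|\le b_\infty+\sum_kb_kw_k,\qquad\text{where } 0\le w_k\le1,\quad \int w_k\le2^k.$$
The constant function $b_\infty$ has norm at most $\|g\|$.

By (i), choose integers $1=K_0<K_1<\cdots$, each dividing the next, with $\eta_{K_r}(g)\le2^{-r}\|g\|$. Let $w_{k,r}$ be the restriction of $w_k$ to the set $\{K_{r+1}^{-1}<w_k\le K_r^{-1}\}$. It suffices to show that
\begin{equation}\label{block}
\Big\|\sum_kb_kw_{k,r}\Big\|\le8\cdot2^{-r}\|g\|\qquad(r\ge0).
\end{equation}

Fix $r$ and put $L=K_{r+1}/K_r$. The integer-valued function $n_k=\lceil K_{r+1}w_{k,r}\rceil$ satisfies $n_k\le L$ and $\int n_k\le L2^{k+1}K_r$. We can therefore write $n_k=\sum_{i=1}^L1_{B_{k,i}}$, where each $B_{k,i}$ has measure at most $2^{k+1}K_r$. Indeed, if $I$ is an interval, cut each set $\{n_k=n\}$, $n\ge1$, into $L$ parts of equal measure, and put the $p$-th part into the sets numbered $p,\dots,p+n-1$ modulo $L$. If $I=\nat$, list each point $t$ exactly $n_k(t)$ times in succession, and deal the list cyclically into $L$ sets.

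Thus $\sum_kb_kw_{k,r}$ is at most the average of the $L$ functions $F_i=K_r^{-1}\sum_kb_k1_{B_{k,i}}$. The set $\bigcup_{k\le m}B_{k,i}$ has measure at most $2^{m+2}K_r$, and outside it $F_i\le K_r^{-1}g(2^m)$. Hence $\mu(F_i)\le K_r^{-1}\sigma_{8K_r}g$, which gives \eqref{block}.
\end{proof}

By (ii) and (C), the formula $\sup\{\|h\|:h\sm f\}$, with $h$ ranging over functions on $I$, defines an equivalent symmetric norm on $E$. \emph{Whenever $(*)$ holds we use this norm.} Then $x\sm h\in E$ implies $x\in X$ and $\|x\|\le\|h\|$.

For $\psi\in X^*$ and $h\in E$, define
$$p_\psi(h)=\sup\{|\psi(x)|:x\in X,\ x\sm h\}\le\|\psi\|\,\|h\|.$$
The next proposition attaches to $\psi$ a functional on $E$ that plays the role of its variation.

\begin{prop}\label{modulus}
For each $\psi\in X^*$ there is $\lambda\in E^*$ such that
$$|\lambda(h)|\le p_\psi(h)\quad(h\in E),\qquad |\psi(x)|\le\lambda(\mu(x))\quad(x\in X).$$
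\end{prop}

\begin{proof}
By (C), $p(h)=p_\psi(h)$ is the supremum of $|\psi(Th)|$ over the admissible maps $T$, so $p$ is a seminorm. If $g_1,g_2\in D$ and $x_i\sm g_i$, then $x_1+x_2\sm g_1+g_2$. Rotating the $x_i$, we see that $p$ is additive on $D$.

Consequently $p'(h)=\inf_{g\in D}(p(h+g)-p(g))$ is finite and sublinear. It satisfies $p'\le p$, and $p'(-g)\le-p(g)$ for $g\in D$. By the Hahn--Banach theorem there is a complex-linear $\lambda$ with $\re\lambda\le p'$. Then $|\lambda|\le p$, and $\re\lambda\ge p$ on $D$. So $\lambda=p$ on $D$, and $|\psi(x)|\le p(\mu(x))=\lambda(\mu(x))$.
\end{proof}

A sequence $(z_n)$ is \emph{orthogonal} if $z_n^*z_m=z_nz_m^*=0$ for $n\ne m$. For functions this means disjointness.

\begin{lem}\label{orth}
Let $(z_n)$ be an orthogonal sequence in $X$.
\begin{enumerate}
\item[(i)] If it is bounded, then it is weakly null.
\item[(ii)] Suppose that $z_n\sm k_n$, where the $k_n\in E$ are disjoint and $k=\sum|k_n|\in E$. Then there is an operator $U:\ell^\infty\to X$ with $Ue_n=z_n$ and $\|U\|\le\|k\|$.
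\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\sum_nd_{z_n}(0)\le\alpha$, there are disjoint functions $h_n$ on $I$ with $d_{h_n}=d_{z_n}$. Distribution functions add over orthogonal sums, so $(z_n)$ is isometrically equivalent to $(h_n)$. Now apply $(*)$.

(ii) By (B), $\sum_n\tau((|z_n|-s)^+)\le\int(k-s)^+$ for all $s>0$, and the right side is finite for some $s$. Cutting each $|z_n|$ at that height gives $z_n=z_n'+z_n''$, where $\sum\|z_n'\|_1<\infty$ and $(z_n'')$ is a bounded orthogonal sequence in $\M$. Put $Ua=\sum a_nz_n'+\sum a_nz_n''$, the first series converging in $L^1(\tau)$ and the second strongly. Then $Ua$ is the direct sum of the operators $a_nz_n$. Hence
$$\tau((|Ua|-s)^+)=\sum_n\tau((|a_nz_n|-s)^+)\qquad(s>0),$$
and (B) gives $Ua\sm k$ when $\|a\|_\infty\le1$.
\end{proof}

We call $y$ a \emph{piece} of $x$ if $y=axb$ for contractions $a,b\in\M$. In that case $\mu(y)\le\mu(x)$, and $|y|\le|x|$ if $\M$ is commutative. A piece of a piece of $x$ is a piece of $x$.

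\begin{prop}\label{disj}
Every sequence $(x_n)$ in $B_X$ has a decomposition $x_n=z_n+u_n+u_n'+v_n$ such that
\begin{enumerate}
\item[(i)] $z_n$, $u_n$ and $u_n'$ are pieces of $x_n$;
\item[(ii)] $(z_n)$ is orthogonal and $\|v_n\|\to0$;
\item[(iii)] $u_n,u_n'\sm2^{n+2}\sum_{m<n}\mu(x_m)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n\in\nat$ and $j\in\Z$, let $r_{n,j}=1_{(2^j,2^{j+1}]}(|x_n|)$ and
$$P_{n,j}=\bigvee_{m<n}1_{(2^{j-n},\infty)}(|x_m|),\qquad
Q_{n,j}=\b igvee_{m>n}1_{(2^{j+m},\infty)}(|x_m|).$$
Put $r'_{n,j}=r_{n,j}\wedge P_{n,j}^\perp$ and $r''_{n,j}=r'_{n,j}\wedge Q_{n,j}^\perp$. Let $R_n'=\sum_jr'_{n,j}$ and $R_n=\sum_jr''_{n,j}$.

The projections $R_n$ are pairwise orthogonal. To see this, let $m<n$ and $i,j\in\Z$. If $i\ge j-n$, then $r_{m,i}\le P_{n,j}$. Otherwise $j>i+n$, and $r_{n,j}\le Q_{m,i}$. In both cases $r''_{m,i}r''_{n,j}=0$.

For any projections $r$ and $P$ we have $\tau(r-r\wedge P^\perp)\le\tau(P)$. So $x_n(r_{n,j}-r'_{n,j})$ has operator norm at most $2^{j+1}$, and its support has trace at most $\sum_{m<n}d_{x_m}(2^{j-n})$. The sum of these operators over $j$ converges in $L^1(\tau)+\M$ to $x_n(1-R_n')$. By (A) and (D),
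$$x_n(1-R_n')\sm\sum_{m<n}\sum_j2^{j+1}1_{(0,d_{x_m}(2^{j-n}))}\le2^{n+2}\sum_{m<n}\mu(x_m).$$
In the same way,
$$x_n(R_n'-R_n)\sm\sum_{m>n}\sum_j2^{j+1}1_{(0,d_{x_m}(2^{j+m}))}\le\sum_{m>n}2^{2-m}\mu(x_m),$$
so $\|x_n(R_n'-R_n)\|\le2^{2-n}$.

The same construction applied to $(x_n^*)$ gives projections $L_n\le L_n'$. It remains to set
\begin{gather*}
z_n=L_nx_nR_n,\qquad u_n=x_n(1-R_n'),\qquad u_n'=(1-L_n')x_nR_n,\\
v_n=x_n(R_n'-R_n)+(L_n'-L_n)x_nR_n.\qedhere
\end{gather*}
\end{proof}

As a consequence, each functional is concentrated on operators dominated by a single function.

\begin{cor}\label{conc}
Let $\psi\in X^*$ and $\eps>0$. There is $f\in D$ such that every $x\in B_X$ has a piece $y\sm f$ with $2|\psi(y)|\ge|\psi(x)|-\eps$.
\end{cor}

\begin{proof}
Otherwise, choose inductively $x_n\in B_X$ for which the conclusion fails with $f=2^{n+2}\sum_{m<n}\mu(x_m)$. Decompose $(x_n)$ by Proposition \ref{disj}. Then $|\psi(u_n)|+|\psi(u_n')|<|\psi(x_n)|-\eps$, so $|\psi(z_n+v_n)|>\eps$ for all $n$. This contradicts Lemma \ref{orth}(i).
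\end{proof}

We now come to the proposition that follows the scheme of \cite{R1}.

\begin{prop}\label{orbit}
Let $C\subset B_{X^*}$ be a tame convex set whose weak* closure contains $0$. Then $\inf_{\psi\in C}p_\psi(g)=0$ for every $g\in D$.
\end{prop}

We first describe the fibres. Put $t_j=d_g(2^j)$ and $J=\{j\in\Z:0<t_j<\infty\}$. Let $V$ be the space of families $w=(w_j)_{j\in\Z}$ in $\M$ such that $w_j=0$ when $t_j=0$ and
$$\|w\|_V=\max\Big\{\sup_{j\in\Z}\|w_j\|_\infty,\ \sup_{j\in J}\|w_j\|_1/t_j\Big\}<\infty.$$
By (A) and (D), the series $Sw=\sum_j2^jw_j$ converges in $L^1(\tau)+\M$, and $Sw\sm\|w\|_V\hat g$. So $S:V\to X$ is bounded.

If $x\sm g$, then $x=T\hat g$ for an admissible $T$. Thus $x=Sw$, where $w=(T1_{(0,t_j)})_j\in B_V$. It follows that
\begin{equation}\label{cover}
p_\psi(g)\le\|S^*\psi\|\qquad(\psi\in X^*).
\end{equation}
If $\|w\|_V\le2$ and $\sup_j\|w_j\|_\infty\le1/K$, then $w_j\sm2K^{-1}1_{(0,Kt_j)}$ for all $j$. For such $w$ we get
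\begin{equation}\label{small}
\|Sw\|\le4\eta_K(g).
\end{equation}

For $\psi\in C$ and $A\subset\Z$, let
$$\nu_\psi(A)=\sup\{|\psi(S(1_Aw))|:w\in B_V\}.$$
The norm of $V$ is a supremum over $j$, so the $\nu_\psi$ are finitely additive measures. They are uniformly bounded. The following lemma is the analogue of \cite[Proposition 2]{R1}.

\begin{lem}\label{control}
There is a finite, finitely additive measure $\rho\ge0$ on the subsets of $\Z$ such that $\sup_{\psi\in C}\nu_\psi(A)\to0$ as $\rho(A)\to0$.
\end{lem}

\begin{proof}
Let $(A_k)$ be disjoint sets, and let $w^k\in B_V$ be supported in $A_k$. Then $a\mapsto S(\sum_ka_kw^k)$, with the sum taken coordinatewise, is an operator from $\ell^\infty$ to $X$. By \eqref{tame}, $\sup_{\psi\in C}|\psi(Sw^k)|\to0$. Since the $w^k$ were arbitrary, $\sup_{\psi\in C}\nu_\psi(A_k)\to0$.

Thus the measure $A\mapsto(\nu_\psi(A))_{\psi\in C}$, with values in $\ell^\infty(C)$, is strongly additive. A strongly additive vector measure on a field is continuous with respect to some finite, finitely additive positive measure \cite[Section I.5]{DU}.
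\end{proof}

\noindent{\bf The construction.}
Suppose that Proposition \ref{orbit} fails. By \eqref{cover} and the Hahn--Banach theorem, there are $\delta>0$ and $w^{**}\in B_{V^{**}}$ such that $\re w^{**}(S^*\psi)\ge\delta$ for all $\psi\in C$.

Since $\|w_j\|_2^2\le\|w_j\|_\infty\|w_j\|_1$, there is a bounded operator $Q$ from $V$ into a Hilbert space with
$$\|Qw\|^2=\int_J\frac{\|w_j\|_2^2}{t_j}\,d\rho(j).$$
Let $\xi=Q^{**}w^{**}$ and $\eps=\delta/30$. By Lemma \ref{control}, choose $\beta>0$ such that $\rho(A)\le\beta$ implies $\nu_\psi(A)\le\eps$ for all $\psi\in C$. By Proposition \ref{full}(i), choose integers $K_1<K_2<\cdots$ with $\sum K_i^{-1}\le1$ and $\sum\eta_{K_i}(g)\le\eps$. Put $\gamma_i=2^{-i-1}K_i^{-1}\beta^{1/2}$.

We choose alternately $w^1,\psi_1,w^2,\psi_2,\dots$, with $w^i\in B_V$ and $\psi_n\in C$, so that
\begin{gather}
\|Qw^i-\xi\|\le\gamma_i,\qquad \re\psi_n(Sw^i)>\delta/2\quad(n<i),\label{w}\\
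|\psi_n(Sw^i)|\le1/n\quad(i\le n).\label{psi}
\end{gather}
The choice of $\psi_n$ is possible because $0$ is in the weak* closure of $C$. For $w^i$, consider the convex set of all $w\in B_V$ with $\re\psi_n(Sw)>\delta/2$ for $n<i$. By Goldstine's theorem its weak* closure contains $w^{**}$. Hence $\xi$ lies in the weak closure of its image under $Q$, which is also the norm closure.

\begin{lem}\label{algebra}
There are a von Neumann algebra $\N\subset V$, with bounded inclusion, and a bounded sequence $(y^i)$ in $\N$ such that
$$|\psi(S(w^i-w^1))-\psi(Sy^i)|\le6\eps\qquad(\psi\in C,\ i\in\nat).$$
\end{lem}

\begin{proof}
Let $\Delta^i=w^{i+1}-w^i$. Then $\|\Delta^i\|_V\le2$ and $\|Q\Delta^i\|\le2\gamma_i$. By Chebyshev's inequality, the set
$$B_i=\{j\in J:\|\Delta^i_j\|_2^2>2^{-i}K_i^{-2}t_j\}$$
satisfies $\rho(B_i)\le2^{-i}\beta$. Write $\Delta^i=a^i+b^i$, where
$$a^i_j=\Delta^i_j\,1_{(1/K_i,\infty)}(|\Delta^i_j|).$$
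Then $\|b^i\|_V\le2$ and $\|b^i_j\|_\infty\le1/K_i$. For $j\in J\setminus B_i$, the left and right supports of $a^i_j$ each have trace at most $2^{-i}t_j$.

For $j\in J$, let $q_j$ be the supremum of the left and right supports of all the $a^i_j$ for which $j\notin B_i$. Then $\tau(q_j)\le2t_j$. Put $q_j=1$ if $t_j=\infty$, and $q_j=0$ if $t_j=0$. Let $\N$ be the $\ell^\infty$-sum of the algebras $q_j\M q_j$. Then $\N\subset V$, and $\|w\|_V\le2\|w\|_\N$ for $w\in\N$.

Let $A_i=\bigcup_{k<i}B_k$, so that $\rho(A_i)\le\beta$, and put
$$y^i=1_{\Z\setminus A_i}\sum_{k<i}a^k.$$
Then $y^i\in\N$. Since $\sum_{k<i}a^k=w^i-w^1-\sum_{k<i}b^k$, we have $\|y^i\|_\N\le3$ and
$$w^i-w^1-y^i=1_{A_i}(w^i-w^1)+\sum_{k<i}1_{\Z\setminus A_i}b^k.$$
Apply $\psi\circ S$. The first term contributes at most $2\nu_\psi(A_i)\le2\eps$. By \eqref{small}, the second contributes at most $4\sum_k\eta_{K_k}(g)\le4\eps$.
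\end{proof}

\begin{proof}[End of the proof of Proposition \ref{orbit}]
Let $U$ be the restriction of $S$ to $\N$. Since $C$ is tame, a subsequence of $(U^*\psi_n)$ converges weakly to some $\chi\in\N^*$. Let $y^{**}\in\N^{**}$ be a weak* cluster point of $(y^i)$.

By \eqref{psi} and Lemma \ref{algebra}, $|\chi(y^i)|\le6\eps$ for every $i$. Hence $|y^{**}(\chi)|\le6\eps$. On the other hand, \eqref{w}, \eqref{psi} and Lemma \ref{algebra} give
$$\re y^{**}(U^*\psi_n)\ge\delta/2-1/n-6\eps$$
for every $n$, so $\re y^{**}(\chi)\ge\delta/2-6\eps$. Thus $\delta\le24\eps$, contrary to the choice of $\eps$.
\end{proof}

\section{Main Theorem}

The space $E$ is again an arbitrary symmetric space on $I$, and $(\M,\tau)$ is as at the beginning of Section 2.

\begin{thm}\label{main}
If $E$ is a Grothendieck space, then so is $E(\M,\tau)$.
\end{thm}

The proof rests on the following proposition, which moves the problem from $X^*$ to $E^*$.

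\begin{prop}\label{transfer}
Assume $(*)$. Let $C\subset B_{X^*}$ be a tame convex set whose weak* closure contains $0$. There are sequences $(\psi_n)$ in $C$ and $(\lambda_n)$ in $B_{E^*}$ with the following properties.
\begin{enumerate}
\item[(i)] Every convex combination of the $\lambda_n$ has norm at least $\dist(0,C)$.
\item[(ii)] If $(h_n)$ is bounded in $E$ and $\lambda_n(h_n)\not\to0$, then there are disjoint $k_n\in E$ and an orthogonal sequence $(z_n)$ in $X$ such that
$$|k_n|\le|h_n|,\qquad z_n\sm k_n,\qquad \psi_n(z_n)\not\to0.$$
\item[(iii)] The sequence $(\lambda_n)$ is weak*-null.
\end{enumerate}
\end{prop}

\begin{proof}
We choose $\psi_n$, $\lambda_n$ and functions $f_n\in D$ inductively. Given $f_1,\dots,f_{n-1}$, Proposition \ref{orbit} provides $\psi_n\in C$ with
\begin{equation}\label{sep}
p_{\psi_n}\Big(2^{n+2}\sum_{m<n}f_m\Big)\le\frac1n.
\end{equation}
Let $\lambda_n$ be associated with $\psi_n$ by Proposition \ref{modulus}. Apply Corollary \ref{conc} with $\eps=1/n$ twice: to $\psi_n\in X^*$, and, with the algebra $L^\infty(I)$, to $\lambda_n\in E^*$. Let $f_n$ be the sum of the two resulting functions. It serves for both functionals.

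(i) For convex coefficients $c_n$ and $x\in B_X$,
$$\Big|\sum c_n\psi_n(x)\Big|\le\sum c_n\lambda_n(\mu(x))\le\Big\|\sum c_n\lambda_n\Big\|.$$
Since $\sum c_n\psi_n\in C$, this proves (i).

(ii) We first show that for every sequence $(x_n)$ in $B_X$ there is an orthogonal sequence of pieces $z_n$ of $x_n$ with
\begin{equation}\label{claim}
2\limsup_n|\psi_n(z_n)|\ge\limsup_n|\psi_n(x_n)|.
\end{equation}
Choose pieces $y_n\sm f_n$ of $x_n$ with $2|\psi_n(y_n)|\ge|\psi_n(x_n)|-1/n$. Write $y_n=z_n+u_n+u_n'+v_n$ as in Proposition \ref{disj}. Then $u_n,u_n'\sm2^{n+2}\sum_{m<n}f_m$, so \eqref{sep} gives $\psi_n(y_n-z_n)\to0$. This proves \eqref{claim}.

If $h\sm g$ in $E$, then $|\lambda_n(h)|\le p_{\psi_n}(h)\le p_{\psi_n}(g)$. So the $\lambda_n$ satisfy the analogue of \eqref{sep} for the algebra $L^\infty(I)$. Hence \eqref{claim} also holds with $E$ and $\lambda_n$ in place of $X$ and $\psi_n$.

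Now let $(h_n)$ be as in (ii). We may assume $h_n\in B_E$. The commutative form of \eqref{claim} gives disjoint $k_n$ with $|k_n|\le|h_n|$ and $\lambda_n(k_n)\not\to0$. Since $|\lambda_n(k_n)|\le p_{\psi_n}(k_n)$, there are $x_n\sm k_n$ with $\psi_n(x_n)\not\to0$. Applying \eqref{claim} to $(x_n)$ gives the required sequence $(z_n)$.

(iii) Suppose that $\lambda_n(h)\not\to0$ for some $h\in E$, and apply (ii) with $h_n=h$. Then $\sum|k_n|\le|h|$. By Lemma \ref{orth}(ii), there is an operator $U:\ell^\infty\to X$ with $Ue_n=z_n$. Since $\psi_n(z_n)\not\to0$, this contradicts \eqref{tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $E$ satisfies $(*)$. Suppose that $(\varphi_n)\subset B_{X^*}$ is weak*-null but not weakly null. After passing to a subsequence, there is $x^{**}\in X^{**}$ with $\re x^{**}(\varphi_n)\ge1$ for all $n$. The convex hull $C$ of this subsequence is tame, has $0$ in its weak* closure, and satisfies $\dist(0,C)>0$.

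Let $(\lambda_n)$ be given by Proposition \ref{transfer}. It is weak*-null by (iii). By (i) and Mazur's theorem, it is not weakly null. This is impossible, since $E$ is a Grothendieck space.
\end{proof}

Together with Lotz's theorem \cite{Lo}, Theorem \ref{main} recovers the result of \cite{GHX} on noncommutative weak $L^p$. Together with Leung's theorem \cite{Le}, it gives the following.

\begin{cor}
If an Orlicz space $E$ has a weakly sequentially complete dual, then the noncommutative Orlicz space $E(\M,\tau)$ is a Grothendieck space.
\end{cor}

We turn to property (V), for which the same proposition suffices.

\begin{thm}\label{V}
If $E$ has property (V), then so has $E(\M,\tau)$.
\end{thm}

\begin{proof}
Again $E$ satisfies $(*)$. Let $W\subset X^*$ be a (V)-set. Its weak*-closed convex hull is also a (V)-set, so we may assume that $W$ is convex and weak*-compact. It suffices to show that every set
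$$W_0=\{\varphi\in W:\re x^{**}(\varphi)\ge c\},\qquad x^{**}\in X^{**},\ c\in\mathbb R,$$
is weak*-closed, for then the weak and weak* topologies agree on $W$.

Suppose that $\varphi_0\notin W_0$ lies in the weak* closure of $W_0$. A suitable positive multiple $C$ of $W_0-\varphi_0$ is a convex (V)-set in $B_{X^*}$. It is tame, its weak* closure contains $0$, and $\dist(0,C)>0$. Take $(\psi_n)$ and $(\lambda_n)$ from Proposition \ref{transfer}.

By (i) and (iii), the set $\{\lambda_n\}$ is not relatively weakly compact. Since $E$ has property (V), it is not a (V)-set. The terms of a WUC series are weakly null. So, after passing to a subseries and inserting zero terms, we obtain a WUC series $\sum h_n$ in $E$ with $\lambda_n(h_n)\not\to0$. Let $k_n$ and $z_n$ be as in (ii). For every $N$,
$$\sum_{n\le N}|k_n|\le\max_{n\le N}|h_n|\le2^{-N}\sum_{\theta\in\{\pm1\}^N}\Big|\sum_{n\le N}\theta_nh_n\Big|,$$
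and the norm of the right side is bounded independently of $N$. By Lemma \ref{orth}(ii), applied to the first $N$ terms, the sums $\sum_{n\le N}a_nz_n$ with $|a_n|\le1$ are uniformly bounded. Thus $\sum z_n$ is a WUC series in $X$, while $\psi_n(z_n)\not\to0$. This contradicts the fact that $C$ is a (V)-set.
\end{proof}

\begin{cor}
Suppose that $I=(0,\alpha)$ and $\M$ is nonatomic with $\tau(1)=\alpha$, or that $I=\nat$ and $\M=B(H)$ with $\dim H=\infty$. Then $E(\M,\tau)$ is a Grothendieck space if and only if $E$ is, and it has property (V) if and only if $E$ has.
\end{cor}

\begin{proof}
Assume that $X$ has one of the two properties. There is a normal trace-preserving $*$-embedding $\pi$ of $L^\infty(I)$ into $\M$, not necessarily unital. It induces an isometry of $E$ into $X$.

We first check $(*)$. If it fails, then $E$ contains a disjoint sequence $(h_n)$ equivalent to the basis of $\ell^1$. Let $z_n=\pi(h_n)$, let $q_n$ be the support of $z_n$, and choose $\psi\in X^*$ with $\psi(z_n)=1$ for all $n$. Averaging over signs shows that $\|\sum_{n\le N}\theta_nq_nxq_n\|\le\|x\|$ whenever $|\theta_n|=1$. Hence $x\mapsto\sum\psi(q_nxq_n)z_n$ is a bounded projection of $X$ onto a copy of $\ell^1$, which is impossible.

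So Proposition \ref{full} applies. The adjoint of $\pi$ with respect to the traces is a left inverse of $\pi$, and it is contractive for both the $L^1$ and the $L^\infty$ norms. It therefore maps $X$ boundedly into $E$. Thus $E$ is isomorphic to a complemented subspace of $X$ and inherits the property. The other implications are Theorems \ref{main} and \ref{V}.
\end{proof}

\begin{remark}
The converse implications need some hypothesis on $\M$, since $E(\M,\tau)$ is reflexive for every $E$ when $\M$ is finite-dimensional. For $E=L^\infty$, Theorems \ref{main} and \ref{V} reduce to the semifinite case of Pfitzner's theorem, which we have used and not reproved.
\end{remark}

\end{document}
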